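\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\BN}{B_{\rm N}}
\newcommand{\BW}{B_{\rm W}}
\newcommand{\qN}{q_{\rm N}}
\newcommand{\qW}{q_{\rm W}}
\newcommand{\tN}{t_{\rm N}}
\newcommand{\tW}{t_{\rm W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}
\title{Size and disclosure in group contests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Boosey, Brookins and Ryvkin proved that disclosing valuations within groups raises aggregate investment in best-shot contests among groups of equal size. They conjectured that the same holds for two groups of different sizes, and for additive aggregation. We settle both conjectures. For sizes $m<M$, disclosure raises investment under every distribution of values when $M$ is below a threshold, and lowers it under some distribution when $M$ is above it. As $m\to\infty$, the threshold is $(\frac13+o(1))(\frac52)^{10/3}m^{13/3}\ln m$. For every $m\ge3$, it suffices that $M\le m^4$. Among distributions for which log valuations have a log-concave density, the ranking holds for all $M$ if and only if $m\ge3$. With additive aggregation, the ranking is reversed in every symmetric equilibrium, for every bounded distribution, once the two groups are large enough.
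\end{abstract}

\section{Introduction}

Groups that compete for a common prize are rarely of the same size. A small laboratory may challenge a large research organization, and a few firms may lobby against a broad coalition. A sponsor who can let the members of each group learn about one another needs to know whether doing so still stimulates investment when the sides are uneven.

\citet{BBR}, henceforth BBR, study all-pay contests in which a group's performance is the largest investment made by one of its members. Their main result is that, for groups of equal size, \emph{within-group disclosure} (WD) yields a higher expected aggregate investment than \emph{no disclosure} (ND). On the basis of numerical experiments with full participation, they conjecture that this ranking extends to two groups of any sizes (their Section 6.1) and to groups whose investments are added up (their Section 6.2). They leave the first conjecture open even for $F(v)=v^\alpha$.

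We determine how far the ranking extends. For sizes $2\le m<M$, it holds for all distributions if $M\le2m^4(m-1)/(m+1)$. A group of five can thus face up to 833 opponents. For every $m$, however, the ranking fails for some distribution once $M$ is large. Our main result locates the transition, with its exact asymptotic constant, at
\[
\frac Mm\sim\frac13\left(\frac{5m}{2}\right)^{10/3}\ln m .
\]
For most commonly used distributions, no restriction on $M$ is needed once $m\ge3$.

Two effects are at work. Without disclosure, each player shades her bid because a teammate may make it redundant. This lowers investment. But shading is stronger in the larger group, which makes the contest more even and encourages the smaller group. The second effect can prevail, although only by a relative margin of $O(m^{-3})$.

The conjecture on additive aggregation fails by a much wider margin. For two groups and any fixed bounded distribution, a symmetric equilibrium under ND exists, and aggregate investment in every such equilibrium tends to infinity with group size. Under WD it remains bounded.

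Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:model} sets up the model. Section \ref{sec:groups} treats groups of different sizes, Section \ref{sec:add} treats additive aggregation, and Section \ref{sec:conc} concludes. Proofs omitted from the text are in Appendix \ref{sec:app}.

\section{Related literature}\label{sec:lit}

The best-shot contest with private values is due to \citet{BM}. They characterize equilibrium under ND for two groups of different sizes, using the method of \citet{AL}, which matches the types of two bidders who submit the same bid. We write this matching in quantiles, as \citet{Ding} does for two individual bidders. BBR introduce entry and compare disclosure policies. We take the model, the equilibria and both questions from them. What we add is the comparison of the two regimes when the matching has no closed form. We are not aware of an earlier proof or counterexample for either conjecture.

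In symmetric contests among individuals, publicly revealing values lowers investment \citep{MM}. \citet{BKMT} study communication within groups under weakest-link aggregation. The observation that a more even field can raise all-pay revenue, which lies behind our counterexamples, is familiar from \citet{BKV}.

Other aggregation technologies have been handled by changing the information structure or the way teammates coordinate. In \citet{EW} teammates share a common value, and in \citet{BT} they use a correlation device. \citet{BR} study existence of equilibrium in group contests. Our existence proof for additive aggregation approximates the game and then rules out ties in the limit, in the spirit of \citet{Athey}.

\section{Model setup}\label{sec:model}

Group 1 has $m$ members and group 2 has $M>m$ members. We write $r=M/m$ and $\kappa=1-1/m$. As in the two conjectures, everyone participates. Valuations are independent draws from a distribution $F$ with finite mean and interval support in $\mathbb R_+$, with endpoints $\underline v<\overline v$. The density $f$ is continuous and positive a.e.\ on the support. Let $Q=F^{-1}$ and $c=1/Q$, so that $c$ is decreasing.

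Players simultaneously choose and pay nonnegative investments. The performance $X_i$ of group $i$ is its largest investment. Each member of the group with the higher performance receives her valuation, and a fair coin breaks ties.

\paragraph{Information disclosure} Under ND a player knows only her own valuation, and we consider the equilibrium in which the members of a group share a monotone bidding function. Under WD she also knows her teammates' valuations, and only the group's \emph{leader}, its highest valuation member, invests. These are the equilibria compared by BBR.

\paragraph{The principal's objective} Expected aggregate investment is $\mathbb E(X_1+X_2)$. We denote it by $\BN$ under ND and by $\BW$ under WD, and put $\Delta=\BW-\BN$.

\paragraph{Analysis} We index a bid $x$ by $t=\Pr(X_2>x)\in(0,1)$ and set
\[
U=1-t,\qquad \lambda=-\ln U,\qquad u=U^{1/M},\qquad k=c(u).
\]
Thus the member of group 2 who makes the bid has quantile $u$ and valuation $1/k$, and $k$ increases in $t$. We also treat functions of $t$ as functions of $U$ or $\lambda$, but their primes and explicit arguments always refer to $t$.

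\section{Contests between groups of different sizes}\label{sec:groups}

\subsection{No disclosure}

Let $a(t)$ be the quantile in group 1 that bids $x(t)$. Put $\qN=Q(a)$ and $y=1-a^m=\Pr(X_1>x)$. A marginal investment matters only when all teammates invest less. The first-order conditions of the two groups are therefore
\[
-x'=\qN a^{m-1}=Q(u)u^{M-1}y'.
\]
The highest bids of the two groups coincide, so integration gives
\begin{equation}\label{matchN}
m\int_a^1c(s)\dd s=M\int_u^1c(s)\dd s .
\end{equation}
This determines $a\in(0,u)$ on an interval $(0,\bar t)$ with $\bar t\le1$. For $t\ge\bar t$ group 2 bids zero, and we set $a=\qN=0$ and $y=1$. Integrating $\Pr(X_1>x)+\Pr(X_2>x)$ over $x$, we obtain
\begin{equation}\label{BN}
\BN=\int_0^1(t+y)(1-y)^\kappa\qN\dd t .
\end{equation}

\subsection{Within-group disclosure}

Let $w(t)$ be the corresponding quantile under WD, and put $\qW=Q(w)$ and $z=1-w^m$. Leaders do not shade, so now $-x'=\qW=Q(u)z'$. With $\Gamma(x)=\int_0^xc((1-s)^{1/m})\dd s$ and $\sigma(t)=\int_0^tk$, this gives
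\begin{equation}\label{BW}
\Gamma(z)=\sigma,\qquad \BW=\int_0^1(t+z)\qW\dd t .
\end{equation}
The first equation reads $\int_w^1c\dd s^m=\int_u^1c\dd s^M$. It has a solution for every $t<1$ because $c$ is decreasing. For later use, we record that
\begin{equation}\label{slopes}
z'=k\qW,\qquad\text{and for $t<\bar t$,}\quad y'=\frac{a^{m-1}}{u^{M-1}}k\qN,\quad \frac{{\rm d}y}{{\rm d}\lambda}=ua^{m-1}k\qN .
\end{equation}

\subsection{Comparing the two policies}

Let $D=\Gamma(y)-\Gamma(z)$. The following lemma, proved in Appendix \ref{app:order}, holds for all sizes and distributions.

\begin{lemma}\label{lem:order}
If $0\le t<\tau<\bar t$ and $y(t)\le t$, then $D(\tau)\ge D(t)$. Moreover, for all $t$,
\[
z\le y,\qquad \qW\ge\qN,\qquad y\ge t/r,\qquad z\ge(1-t)y+\int_0^ty .
\]
\end{lemma}

Thus each type of the larger group is matched with a weakly stronger opponent under WD.\footnote{BBR remark that the two matching functions are not ordered pointwise. Lemma \ref{lem:order} shows that they are ordered wherever both are defined.} On the other hand, she is outbid less often. Define
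\[
h=t+z-(t+y)(1-y)^\kappa,\qquad H(T)=\int_0^Th\dd t,\qquad\delta=y-z .
\]
Since $\qN$ is nonincreasing, $\qN(t)=\nu((t,1])$ for a nonzero measure $\nu$ on $(0,1]$. Replacing $\qW$ by $\qN$ in (\ref{BW}) gives
\begin{equation}\label{layers}
\Delta\ge\int_0^1h\qN\dd t=\int H(T)\,\nu({\rm d}T).
\end{equation}
From $(1-y)^\kappa\le1-\kappa y$ and Lemma \ref{lem:order},
\begin{equation}\label{h}
h\ge\kappa y(t+y)-\delta,\qquad 0\le\delta\le ty-\int_0^ty ,
\end{equation}
and hence
\begin{equation}\label{H}
H(T)\ge\int_0^T\left[\kappa y^2+y\left(T-\frac{m+1}{m}t\right)\right]\dd t .
\end{equation}
Let $m\ge2$. For $t<mT/(m+1)$, drop the positive term $\kappa y^2$ and use $y\ge t/r$. For larger $t$, minimize the integrand over $y$. The result is
\[
H(T)>T^3\left[\frac{m^2}{6r(m+1)^2}-\frac1{12m(m^2-1)}\right].
\]
Together with (\ref{layers}) and $\BW\ge\int t\qN\dd t\ge\frac12\int T^3\nu({\rm d}T)$, this proves our first result.

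\begin{proposition}\label{prop:explicit}
Let $m\ge2$. If $M\le2m^4\frac{m-1}{m+1}$, then $\BW>\BN$ for every $F$. For all $M$ and $F$,
\[
\BN<\left(1+\frac1{6m(m^2-1)}\right)\BW .
\]
\end{proposition}

For $m=2,3,5,10$, the condition allows $M$ up to $10$, $81$, $833$ and $16363$, respectively. Beyond this range ND can gain at most $2.8\%$ when $m=2$ and $0.7\%$ when $m=3$. The next result, proved in Appendix \ref{app:fixed}, shows that it does sometimes gain, and identifies a class of distributions for which it cannot. Call $F$ \emph{log-regular} if $\ln v$ has a log-concave density. This class includes the power, uniform, gamma, lognormal and Pareto distributions, and their truncations.

\begin{proposition}\label{prop:fixed}
(i) For every $m\ge1$ and all sufficiently large $M$, there is an $F$ with bounded support such that $\BW<\BN$. If $m\le2$, it can be taken to be a truncated Pareto distribution.

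(ii) If $m\ge3$, then $\BW>\BN$ for every $M$ and every log-regular $F$.
\end{proposition}

\begin{example}\label{ex}
Let $m=1$ and $M=4^p$, and let $f(v)$ be proportional to $v^{-p-1}$ on $[1,8]$. As $p\to\infty$, the valuation of the single player tends to $1$ and that of the opposing leader tends to $4$. In the limit $z=t/4$ and $y=\min\{\lambda/4,1\}$, so
\[
\BW\to\frac58=0.625,\qquad \BN\to\frac{(1-e^{-4})^2}{2}+\frac{1-5e^{-4}}4\approx0.709 .
\]
\end{example}

In the example, the larger group invests about $1/2$ under either policy, because its bids are pinned down by the incentives of its opponent. Disclosure mainly discourages that opponent.

\subsection{The critical size ratio}

Propositions \ref{prop:explicit} and \ref{prop:fixed} leave open where the unconditional ranking ends. Our main result answers this for large $m$. Let
\[
\rho^*=\tfrac13\left(\tfrac52\right)^{10/3}\approx7.07 .
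\]

\begin{proposition}\label{prop:main}
Fix $\rho>0$. The following holds for all sufficiently large $m$.

(i) If $\rho<\rho^*$ and $m<M\le\rho\,m^{13/3}\ln m$, then $\BW>\BN$ for every $F$.

(ii) If $\rho>\rho^*$ and $M\ge\rho\,m^{13/3}\ln m$, then $\BW<\BN$ for some $F$ with bounded support.
\end{proposition}

The proof is in Appendices \ref{app:upper} and \ref{app:lower}. The intuition for the exponent is as follows. Suppose the typical valuation in group 1 is one. By (\ref{H}), ND gains mainly where both $U$ and $y$ are of order $1/m$, and the gain is of order $m^{-3}$. To keep $y$ small enough elsewhere, the leader of group 2 must usually have a valuation of order $m^3$. She must have a valuation of order $m$ for $\lambda$ between $\ln m$ and $3\ln m$. But the groups draw from the same distribution, so group 1 contains one of these intermediate types with probability of order $(\ln m)/r$. Competition between such a type and group 2 is more intense under WD, which adds an amount of order $m^7(\ln m)^3/r^3$ to $\Delta$. The two effects balance when $r$ is of order $m^{10/3}\ln m$.

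\section{Extension: additive aggregation technology}\label{sec:add}

Now let both groups have $m$ members, and let $X_i$ be the sum of the investments in group $i$. As BBR observe, the equilibrium under WD in which only leaders invest is unchanged. Hence $\BW$ is the expected valuation of the weaker leader, and $\BW\le\overline v$. No formula is available under ND, but we can compare the policies without one (see Appendix \ref{app:add}).

\begin{proposition}\label{prop:add}
Suppose aggregation is additive and $\overline v<\infty$. For every $m$, there is a symmetric equilibrium under ND in nondecreasing pure strategies. As $m\to\infty$, the infimum of $\BN$ over all symmetric equilibria, pure or mixed, tends to infinity. In particular, for large $m$, every symmetric equilibrium has $\BN>\BW$.
\end{proposition}

Intuitively, group performance must stay random, since otherwise a small extra investment would decide the contest. If aggregate investment stayed bounded, this randomness would have to come from occasional large bids. In a large symmetric contest, however, the density of the performance gap peaks at zero. A large bid then earns less per unit than a small one, and cannot be optimal when high types choose to bid almost nothing.

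\section{Concluding remarks}\label{sec:conc}

With best-shot aggregation, the case for within-group disclosure survives very large differences in size. It does not survive all of them, but when the smaller group has at least two members, a designer who always discloses loses little. With additive aggregation and large groups, the same policy forgoes almost all of the investment obtainable under ND.

Our results concern two groups with full participation. The threshold in Proposition \ref{prop:main} is asymptotic: we do not identify the first $M$ at which the ranking fails for a given $m$, and for $m=1$ we prove only that it eventually fails. Unequal sizes with endogenous entry, or with more than two groups, remain open.

\begin{thebibliography}{99}
\bibitem[Amann and Leininger(1996)]{AL} Amann, E., and W. Leininger. 1996. Asymmetric all-pay auctions with incomplete information: The two-player case. \emph{Games and Economic Behavior} 14, 1--18.
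\bibitem[Athey(2001)]{Athey} Athey, S. 2001. Single crossing properties and the existence of pure strategy equilibria in games of incomplete information. \emph{Econometrica} 69, 861--889.
\bibitem[Barbieri et al.(2019)]{BKMT} Barbieri, S., D. Kovenock, D. Malueg, and I. Topolyan. 2019. Group contests with private information and the ``weakest link.'' \emph{Games and Economic Behavior} 118, 382--411.
\bibitem[Barbieri and Malueg(2016)]{BM} Barbieri, S., and D. Malueg. 2016. Private-information group contests: Best-shot competition. \emph{Games and Economic Behavior} 98, 219--234.
\bibitem[Barbieri and Topolyan(2025)]{BT} Barbieri, S., and I. Topolyan. 2025. A tractable group all-pay auction. \emph{Journal of Economic Theory}, article 106016.
\bibitem[Baye et al.(1993)]{BKV} Baye, M., D. Kovenock, and C. de Vries. 1993. Rigging the lobbying process: An application of the all-pay auction. \emph{American Economic Review} 83, 289--294.
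\bibitem[Boosey et al.(2025)]{BBR} Boosey, L., P. Brookins, and D. Ryvkin. 2025. Entry and disclosure in group contests. arXiv:2503.20092.
\bibitem[Brookins and Ryvkin(2016)]{BR} Brookins, P., and D. Ryvkin. 2016. Equilibrium existence in group contests. \emph{Economic Theory Bulletin} 4, 265--276.
\bibitem[Ding(2026)]{Ding} Ding, Y. 2026. An explicit solution for the two-bidder all-pay auction with arbitrary type distributions. arXiv:2609.14041.
\bibitem[Eliaz and Wu(2018)]{EW} Eliaz, K., and Q. Wu. 2018. A simple model of competition between teams. \emph{Journal of Economic Theory} 176, 372--392.
\bibitem[Morath and M\"unster(2008)]{MM} Morath, F., and J. M\"unster. 2008. Private versus complete information in auctions. \emph{Economics Letters} 101, 214--216.
\end{thebibliography}

\appendix
\section{Missing derivations and proofs}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:order}}\label{app:order}

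We interpolate between the two group sizes. Since $a(t)\le u(t)$ and $a(t)^m\ge u(t)^M$, there is a $\theta\in[0,1]$ such that $b_j=a(t)^{(m/j)^\theta}$ rises from $b_m=a(t)$ to $b_M=u(t)$ as the real parameter $j$ runs over $[m,M]$. Define $p_j\in[a(\tau),b_j]$ and $I(j)$ by
\[
j\int_{p_j}^{b_j}c=m\int_{a(\tau)}^{a(t)}c,\qquad I(j)=\int_{p_j}^{b_j}c(s)js^{j-1}\dd s .
\]
By (\ref{matchN}), $p_M=u(\tau)$, so $D(\tau)-D(t)=I(m)-I(M)$. Differentiate both equations, use $j\,{\rm d}b_j/{\rm d}j=-\theta b_j\ln b_j$, and drop subscripts:
\[
I'(j)=\int_p^bc(s)\Psi'(s)\dd s-\theta c(b)(b^{j-1}-p^{j-1})b\ln b,
\]
where $\Psi(s)=s^j\ln s-p^j\ln p-p^{j-1}(s-p)$. On $[p,1]$ we have $\Psi(s)\le p^j\ln(s/p)-p^{j-1}(s-p)\le0$. As $c$ is decreasing, integration by parts bounds the integral by $c(b)\Psi(b)$. The last term is largest at $\theta=1$. Therefore
\[
I'(j)\le c(b)p^{j-1}(b\ln b-p\ln p-b+p)=c(b)p^{j-1}\int_p^b\ln s\dd s\le0 .
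\]
This proves the first claim. Taking $t=0$ gives $D\ge0$, so $z\le y$ and $\qW\ge\qN$ on $(0,\bar t)$. Both are trivial beyond $\bar t$. Next, $a\le u$ gives $y\ge1-(1-t)^{1/r}\ge t/r$. Finally, (\ref{slopes}) and $\qW\ge\qN$ give $z'\ge(1-t)y'$, which also holds beyond $\bar t$. Integration by parts yields the last inequality.

\subsection{Proof of Proposition \ref{prop:fixed}}\label{app:fixed}

\paragraph{Discrete distributions} Formulas (\ref{matchN})--(\ref{BW}) make sense when $c$ is a positive nonincreasing step function, and it suffices to find such a $c$ with $\Delta<0$. Indeed, approximate $Q$ at its continuity points by quantile functions of admissible distributions supported in a fixed compact subinterval of $(0,\infty)$. The integrals that determine $a$ and $w$ converge uniformly, so $a$ and $w$ converge pointwise. Their limits are strictly decreasing while positive, and thus meet the jumps of $Q$ at finitely many $t$. By bounded convergence, $\BN$ and $\BW$ converge.

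\paragraph{Part (i)} Let $\chi$ be a positive nondecreasing step function of $t$, and let $\eps>0$ be small. Consider distributions indexed by $M$, supported in a fixed compact subinterval of $[1,\infty)$, such that $Q(s)\to1$ for each $s<1$ and $k\to\eps\chi$ as $M\to\infty$. For instance, let $k=\eps\chi$ for $\lambda<\sqrt M$ and $k=1$ otherwise. Put $A=\int_0^\lambda\chi\dd\lambda$. By (\ref{matchN}) and (\ref{BW}),
\[
a\to(1-\eps A/m)_+,\qquad z\to\eps\int_0^t\chi .
\]
Also $\qW\to1$, and $\qN\to\mathbf 1_{\eps A<m}$ a.e. Bounded convergence gives the limit of $\Delta$, as well as the limits in Example \ref{ex}.

Now let $\eps\to0$. The limiting $y$ satisfies $y\le\eps A$ and $y/\eps\to A$, and the set $\{\eps A\ge m\}$ has measure $o(\eps)$. Since $|(t+y)(1-y)^\kappa-t|\le y$, dominated convergence yields
\[
\lim_{\eps\to0}\lim_{M\to\infty}\frac\Delta\eps=\int_0^1\left[U\chi-A\left(\frac1m+\kappa U\right)\right]\dd U=\frac1m\int_0^1\chi\left(\frac{m+1}2U-1\right)\dd U .
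\]
This is negative if $\chi=1$ for $U<2/(m+1)$ and $\chi$ is small enough elsewhere. If $m\le2$, it is negative for $\chi\equiv1$. In that case the required limits of $Q$ and $k$ hold for the density proportional to $v^{-p-1}$ on $[1,2/\eps]$, with $p=\ln M/\ln(1/\eps)$.

\paragraph{Part (ii)} The function $f(e^x)$ is log-concave, and hence so is $R(x)=\int_x^\infty f(e^s)\dd s$. Equation (\ref{matchN}) says that $\ln R(\ln Q(a))-\ln R(\ln Q(u))=\ln r$. Since $\ln R$ is concave and decreasing, the distance between the two arguments weakly grows as they fall. So $k\qN=Q(a)/Q(u)$ is nonincreasing in $t$. By (\ref{slopes}), $y$ is concave in $\lambda$, and $y/\lambda$ is nonincreasing.

For $m\ge3$, (\ref{H}) gives $H(T)>\int_0^Ty(T-\frac43t)\dd t$. The weight changes sign once, from positive to negative, so this integral is at least a positive multiple of
\[
\int_0^T\lambda\left(T-\frac43t\right)\dd t=\sum_{j\ge1}\frac{(2-j)T^{j+2}}{3j(j+1)(j+2)}\ge T^4\int_0^1\lambda\left(1-\frac43t\right)\dd t=0 .
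\]
Here we used $\lambda=\sum_jt^j/j$ and $(2-j)T^{j+2}\ge(2-j)T^4$. Now apply (\ref{layers}).

\subsection{Proof of Proposition \ref{prop:main}(ii)}\label{app:upper}

In this subsection and the next, we split each of $\qN,\qW$ in (\ref{BN}) and (\ref{BW}) as $q=(q-1)_++\min\{q,1\}$, and write $\Delta=\Delta^++\Delta^-$ accordingly.

Let $r\ge\rho m^{10/3}\ln m$. All estimates are uniform in such $r$. Set
\[
k_0=\frac{24}{125m^3},\quad k_1=\frac1{10m},\quad U_0=\frac8{5m},\quad U_1=\frac1{m^3\ln m},\quad\lambda_i=-\ln U_i .
\]
Let $c(e^{-\lambda/M})$ equal $k_0$, $k_1$ and $1$ on $[0,\lambda_0)$, $[\lambda_0,\lambda_1)$ and $[\lambda_1,\infty)$, respectively. The leader of group 1 has a valuation above one with probability $\eta=1-e^{-\lambda_1/r}=O(m^{-10/3})$, and $\Gamma(\eta)\le k_1\eta=O(m^{-13/3})$.

For $x\le\eta$, the function $z$ reaches $x$ at $t=\tau:=\Gamma(x)/k_0=O(m^{-4/3})$. By (\ref{matchN}), $y$ reaches $x$ at a point $\tN$ where $\tau\le M(1-u)\le\tau/(1-\eta)$, so that $1-e^{-\tau}\le\tN\le2\tau$. Changing variables by (\ref{slopes}),
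\[
\Delta^+=\frac1{k_0}\int_0^\eta(1-\Gamma'(x))\left[\tau+x-(\tN+x)u(\tN)^{M-1}\right]\dd x .
\]
For large $m$,
\[
(\tN+x)u(\tN)^{M-1}\ge(\tN+x)(1-\tN)\ge(1-e^{-\tau}+x)e^{-\tau}\ge\tau+x-\tfrac32\tau^2-x\tau .
\]
Substitute $x=1-e^{-\lambda/r}$, and use $r\Gamma(x)\le k_0\lambda_0+k_1(\lambda-\lambda_0)_+$ and $\lambda_1-\lambda_0\sim2\ln m$:
\begin{align*}
\Delta^+&\le\frac3{2k_0^3}\int_0^\eta\Gamma(x)^2\dd x+O(m^{-5})\le(1+o(1))\frac{4k_1^2(\ln m)^3}{k_0^3r^3}+O(m^{-5})\\
&\le\left[\frac2{125}\left(\frac{\rho^*}\rho\right)^3+o(1)\right]m^{-3}.
\end{align*}

Next, $\Delta^-=H(1)$. Since $z\le\eta+\sigma$, we have $\int_0^1z\le k_0/2+k_1U_0^2/2+o(m^{-3})$. For $U\ge U_1$, let $Y=k_0\lambda+(k_1-k_0)(\lambda-\lambda_0)_+$, which is $O(m^{-1}\ln m)$. Once $y>\eta$ we have $\qN=1$, and $Y=O(m^{-13/3})$ until then. So (\ref{slopes}) gives first $y\le\eta+Y$, and then $y=(1+o(1))Y+o(m^{-3})$ uniformly for $U\ge U_1$. From $(1-y)^\kappa\ge(1-y)(1+y/m)$,
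\[
(t+y)(1-y)^\kappa\ge t+y\left(\tfrac1m+\kappa U\right)-\left(1+\tfrac1m\right)y^2 .
\]
Up to $o(m^{-3})$, the integrals of $y/m$, $Uy$ and $y^2$ over $U\ge U_1$ are $k_1U_0/m$, $(k_0+k_1U_0^2)/4$ and $2k_1^2U_0$. The set $U<U_1$ has measure $o(m^{-3})$. Hence
\[
\Delta^-\le\frac{k_0}4+\frac{k_1U_0^2}4-\frac{k_1U_0}m+2k_1^2U_0+o(m^{-3})=\left[-\frac2{125}+o(1)\right]m^{-3}.
\]
Thus $\Delta<0$ for $\rho>\rho^*$ and large $m$. The approximation in Appendix \ref{app:fixed} supplies an admissible $F$.

\subsection{Proof of Proposition \ref{prop:main}(i)}\label{app:lower}

We need the following inequality. Let $K=16/(25\sqrt{10})$.

\begin{lemma}\label{lem:var}
Let $\chi:(0,\infty)\to[0,\beta]$ be nonincreasing and eventually zero, and let $Y(x)=\int_x^\infty\chi(s)s^{-1}\dd s$. For every $\mu>0$,
\[
\int_0^\infty(\mu Y-xY-Y^2)\dd x\le K\mu^{5/2}\beta^{1/2}.
\]
\end{lemma}

\noindent\emph{Proof.} Dividing $x$, $Y$ and $\beta$ by $\mu$, we may take $\mu=1$. Write $Y=\int\ell_s\,\omega({\rm d}s)$, where $\ell_s(x)=(\ln(s/x))_+$ and $\omega=-{\rm d}\chi$ has mass at most $\beta$. Put $\gamma=\min\{\beta,1/6\}$ and $b=2-4\gamma$. Since $Y^2\ge2\gamma\ell_bY-\gamma^2\ell_b^2$, the integral is at most $\int\psi\dd\omega+2\gamma^2b$, where $\psi(s)=s-s^2/4-2\gamma\int\ell_b\ell_s\dd x$. We have
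\[
\psi'(s)=\begin{cases}(b-s)/2-2\gamma\ln(b/s),&s\le b,\\(s-b)(2\gamma/s-1/2),&s\ge b.\end{cases}
\]
The first expression is concave and vanishes at $b$, and the second is nonpositive. Hence $\sup\psi=\max\{\psi(0+),\psi(b)\}=b(\frac12-3\gamma)$, which is zero if $\gamma<\beta$. The integral is therefore at most $\gamma b(\frac12-3\gamma)+2\gamma^2b=\gamma(1-2\gamma)^2$. Finally, the maximum of $\gamma^{1/2}(1-2\gamma)^2$ on $[0,1/6]$ is $K$, attained at $\gamma=1/10$. \hfill$\square$

\medskip
Suppose part (i) fails. Then there is a sequence of contests with $m\to\infty$, $r\le\rho m^{10/3}\ln m$ and $\Delta\le0$. Proposition \ref{prop:explicit} implies $r>m^3$. Put $t^*=1-1/r$, and rescale valuations so that $\qW(t^*)=1$. We write $A\gtrsim B$ for $B=O(A)$.

\paragraph{Step 1: The gain from the change in matching.} Let
\[
G=\int_0^{t^*}t\,(\qW-\max\{\qN,1\})\dd t .
\]
The integrand is nonnegative. For $t\le t^*$ we have $Ms^{M-1}\ge ms^{m-1}$ on $[u,1]$, so $w\le u$ and $k\qW\le1$. Define a nonincreasing function $V$ by $V(\Gamma(x))=\max\{1,1/\Gamma'(x)\}$, with $V=1$ beyond the range of $\Gamma$. Then $V=1$ on $[\sigma(t^*),\infty)$.

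Fix $t$ with $y(t)\le t$ and $\qN(t)>1$, so that $t<t^*$, and let $d=D(t)$. On $[t,t^*]$ we have $\qW=V(\sigma)$ and $\sigma'V(\sigma)\le1$. By Lemma \ref{lem:order}, also $\max\{\qN,1\}\le V(\sigma+d)$ there. Thus
\begin{align*}
\int_t^{t^*}(\qW-\max\{\qN,1\})&\ge\int_{\sigma(t)}^{\sigma(t^*)}V(s)[V(s)-V(s+d)]\dd s\ge\frac12\int_{\sigma(t)}^{\sigma(t^*)}[V(s)^2-V(s+d)^2]\dd s\\
&=\frac12\int_{\sigma(t)}^{\sigma(t)+d}(V^2-1)\dd s\ge\frac12(\qN(t)-1)\delta(t).
\end{align*}
In the last integral, $V\ge\qN(t)$ and $\int V=\delta(t)\ge d$. We draw two conclusions, the first by integrating over $t$:
\begin{equation}\label{G}
G\ge\frac12\int_{\{y\le t\}}(\qN-1)_+\delta\dd t,\qquad G\ge\frac t2(\qN(t)-1)_+D(t)\quad\text{if }y(t)\le t .
\end{equation}

\paragraph{Step 2: The size of the terms.} We have $\Delta^+\ge G+\int(\qN-1)_+h\dd t$. For $m\ge4$, (\ref{h}) gives $h\ge ty/4$ where $y>t$, and $h\ge\max\{-\delta/m,\ ty/4-\delta/2\}$ everywhere. By (\ref{G}),
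\begin{equation}\label{plus}
\Delta^+\ge\left(1-\frac2m\right)G,\qquad\Delta^+\ge\frac14\int_0^1(\qN-1)_+ty\dd t .
\end{equation}
Define
\begin{gather*}
P=\int_0^{t^*}(Uy+\kappa y^2)\dd t,\qquad E=\left(\frac1m+\frac1r\right)\int_0^{t^*}y\dd t,\\
L=\int_0^{t^*}(1-\qN)_+(t+y)(1-y)^\kappa\dd t .
\end{gather*}
Since $h\ge\kappa y^2-y/m\ge-m^{-2}$, we have
\[
\Delta^-\ge L+\int_0^1\min\{\qW,1\}h\dd t\ge L+H(t^*)-\frac1{rm^2}.
\]
Also $H(t^*)\ge P-E$ by (\ref{H}). So $\Delta\le0$ implies $\Delta^++L+P\le E+1/(rm^2)$. As $y\ge t/r$ gives $P\gtrsim1/r$, it follows that
\begin{equation}\label{budget}
\Delta^++L+P\le(1+o(1))E,\qquad E\gtrsim1/r .
\end{equation}
Split the integral in $E$ at $U=4/m$ and apply the Cauchy--Schwarz inequality to the part $U<4/m$. This gives $E\le P/2+O(m^{-3/2}P^{1/2})$, so $E=O(m^{-3})$.

\paragraph{Step 3: Pointwise estimates.} Fix a small $\eps>0$; implied constants may now depend on $\eps$. Put
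\[
U_0=Em^{2-\eps},\qquad U_1=Em^\eps,\qquad\lambda_i=-\ln U_i .
\]
Then $rU_1\to\infty$ and $U_0\to0$. Since $y$ is monotone and $P=O(E)$, integration over $[U/2,U]$ gives, for $U\ge2/r$,
\begin{equation}\label{ybound}
y=O\left(\min\{E/U^2,(E/U)^{1/2}\}\right).
\end{equation}
If $U\ge U_1/3$, then on $[U/4,U/2]$ we have $t\ge1/2$ and $y=o(1)$. Hence $L=O(E)$ and monotonicity of $\qN$ give $\qN\ge1-o(1)$ uniformly for $U\ge U_1/3$. In this range, (\ref{slopes}) becomes
\begin{equation}\label{slope2}
{\rm d}y/{\rm d}\lambda=(1+o(1))k\qN\ge(1-o(1))k .
\end{equation}
Integrating over $[\lambda,\lambda+1]$ shows that $k$ also satisfies the bound (\ref{ybound}) for $U\ge U_1$. Moreover, (\ref{plus}) and $y\ge t/r$ give
\begin{equation}\label{qbound}
\qN(t)=O(rE)=O(m^{1/3}\ln m)\quad\text{for each fixed }t\in(0,1).
\end{equation}

For $U_1\le U\le1/2$ and large $m$,
\[
D'=\frac{y'}{\qN}\left(1-\frac{u^{M-1}}{a^{m-1}}\right)\ge\frac{y'}{3\qN(1/2)} .
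\]
As $y(1/2)=O(E)$, it follows that $D\gtrsim Em^{1/6}/\ln m$ wherever $U\ge U_1$ and $y\ge Em^{1/2}$. By (\ref{G}) and $G=O(E)$,
\begin{equation}\label{flat}
\qN=1+o(1)\quad\text{uniformly where }U\ge U_1\text{ and }y\ge Em^{1/2}.
\end{equation}

\paragraph{Step 4: An upper bound on $G$.} Let $k_0=k(2\eps)=O(E)$, and let $k_1=O(m^{\eps/2-1})$ be the value of $k$ at $U=U_0$. As a function of $U$, let $\chi=\min\{k,k_1\}$ for $U<\eps$ and $\chi=0$ otherwise. Define $Y$ as in Lemma \ref{lem:var}. By (\ref{ybound}), (\ref{slope2}) and (\ref{flat}),
\[
Y\le(1+o(1))y\quad(U\ge U_1),\qquad y\le Em^{1/2}+(1+o(1))Y\quad(U\ge U_0).
\]
The omitted ranges are negligible. Indeed, $Y\le k_1\lambda$ and $\lambda_1=O(\ln m)$ give $\int_0^{U_1}(UY+Y^2)\dd U=o(E)$, while $\int_{1/r}^{U_0}y\dd U\le(U_0P/\kappa)^{1/2}=o(mE)$. For $\eps\le U\le1-2\eps$, (\ref{slope2}) gives $y\ge(1-o(1))k_0\ln((1-2\eps)/U)$. Since $\int_0^1U\ln(1/U)\dd U=1/4$, we obtain for small $\eps$
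\[
E\le\frac1m\int Y\dd U+o(E),\qquad P\ge\int(UY+Y^2)\dd U+\left(\tfrac14-2\eps\right)k_0-o(E).
\]
Put $S=m^{-5/2}k_1^{1/2}$. Lemma \ref{lem:var} with $\mu=2/m$ yields $2E\le P+O(S)+o(E)$. By (\ref{budget}), this means $E=O(S)$, that is, $k_1\gtrsim m^5E^2$. Lemma \ref{lem:var} with $\mu=1/m$, together with (\ref{plus}) and (\ref{budget}), then yields
\begin{equation}\label{upperG}
G+\left(\tfrac14-2\eps\right)k_0\le(K+o(1))S .
\end{equation}

\paragraph{Step 5: A lower bound on $G$.} Let $\hat q=\max\{1,\qN(\eps)\}$. For $q\in(1,\overline v)$, let $\tN\le\tW$ be the first points at which $\qN$ and $\qW$ are at most $q$. Then $G=\int_1^{\overline v}\int_{\tN}^{\tW}t\dd t\dd q$. Consider $q>\hat q$, so that $\tN<\eps$, and put $g=\Gamma(y(\tN))=\sigma(\tW)$. Thus $V(g)=q$.

By (\ref{slopes}), the derivative of $\Gamma(y)$ is at most $k/U$. Hence
\[
(1-\eps)g\le\sigma(\tN)\le k_0\tN .
\]
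Convexity of $\sigma$ now gives $\tW\le2\tN\le2\eps$. As $\int_{\tN}^{\tW}k=D(\tN)$, we get $\tW-\tN\ge D(\tN)/k_0$. Since $a\le u$, we have on $(0,\eps]$
\begin{equation}\label{Dprime}
D'=k\left(\frac{a^{m-1}}{u^{M-1}}-1\right)\ge k\,\frac{t-y}{1-t}\ge k\,[t-2y(\eps)].
\end{equation}
Because $k$ is increasing, this implies $D(\tN)\ge\sigma(\tN)[\tN/2-2y(\eps)]$. If $g\ge mE^2$, then $\tN\gtrsim mE$ while $y(\eps)=O(E)$. For such $q$ and large $m$, therefore,
\[
\int_{\tN}^{\tW}t\dd t\ge(1-o(1))\frac{\tN^2\sigma(\tN)}{2k_0}\ge(1-\eps)^4\frac{g^3}{2k_0^3}.
\]
Integrating over $q$ and using Fubini's theorem,
\[
G\ge(1-\eps)^4\frac3{2k_0^3}\int_{mE^2}^\infty g^2(V(g)-\hat q)_+\dd g .
\]

We now use the fact that the groups share the distribution $F$. Substitute $g=\Gamma(1-e^{-\lambda/r})$, so that ${\rm d}g=r^{-1}ke^{-\lambda/r}{\rm d}\lambda$ and $V(g)=\max\{1,1/k\}$. For $\lambda_0+1\le\lambda\le\lambda_1$,
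\[
g\ge(1-o(1))k_1(\lambda-\lambda_0)/r\gtrsim m^5E^2/r ,
\]
which exceeds $mE^2$ because $r=o(m^4)$. Hence
\begin{equation}\label{lowerG}
G\ge(1-\eps)^5\frac{3k_1^2}{2k_0^3r^3}\int_{\lambda_0+1}^{\lambda_1}(\lambda-\lambda_0)^2(1-\hat qk)_+\dd\lambda .
\end{equation}

We apply (\ref{lowerG}) twice. On $[\lambda_0+1,\lambda_0+2]$ we have $k=O(m^{\eps/2-1})$, so $\hat qk=o(1)$ there by (\ref{qbound}). Thus
\[
k_0^3\gtrsim\frac{k_1^2}{r^3E}\gtrsim\frac{m^{10}E^3}{r^3}\gtrsim\left(\frac E{\ln m}\right)^3.
\]
This holds for every small fixed $\eps$. Using it with $\eps/4$ in place of $\eps$ gives $k(\eps/2)\gtrsim E/\ln m$. Integrating (\ref{Dprime}) over $[\eps/2,\eps]$ gives $D(\eps)\gtrsim E/\ln m$, and so $\hat q=O(\ln m)$ by (\ref{G}). Since $k=O(m^{-\eps/2})$ for $\lambda\le\lambda_1$, we now have $\hat qk=o(1)$ on the whole range in (\ref{lowerG}). With $\lambda_1-\lambda_0=2(1-\eps)\ln m$, it follows that
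\[
G\ge(1-\eps)^9\frac{4k_1^2(\ln m)^3}{k_0^3r^3}\ge(1-\eps)^9\frac{4S^4}{\rho^3k_0^3}.
\]
Finally,
\[
\min_{x>0}\left(\frac x4+\frac{4S^4}{\rho^3x^3}\right)=\frac13\left(\frac{48}{\rho^3}\right)^{1/4}S=\left(\frac{\rho^*}\rho\right)^{3/4}KS .
\]
So the left side of (\ref{upperG}) is at least $(1-9\eps)(\rho^*/\rho)^{3/4}KS$. For $\rho<\rho^*$ and small $\eps$, this is a contradiction.

\subsection{Proof of Proposition \ref{prop:add}}\label{app:add}

Let $p(x)$ be the probability that a player's group wins when she bids $x$. Bids above $\overline v$ are never optimal. In a symmetric equilibrium with random bid $b$, we have $\mathbb Ep(b)=1/2$, and no type gains by adding $\zeta>0$ to her bid. Hence, for every $v_0>\underline v$,
\begin{equation}\label{shift}
\mathbb Ep(b+\zeta)\le\tfrac12+\zeta/v_0+F(v_0).
\end{equation}

\paragraph{Existence} First let group 1 win with probability $\Lambda((X_1-X_2)/\eta)$, where $\Lambda$ is the logistic cdf and $\eta>0$. If the other players' bids are drawn independently from a law on $[0,\overline v]$, then $p$ is continuous and strictly increasing. It also depends continuously on that law in the uniform norm. Every selection of maximizers of $vp(x)-x$ is nondecreasing in $v$, so the maximizer is unique for all but countably many $v$. The law of the best response is therefore a weakly continuous function of the original law. Schauder's theorem gives a symmetric equilibrium with a nondecreasing bidding function $b_\eta$, and it satisfies (\ref{shift}).

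By Helly's theorem, $b_\eta$ converges pointwise to some $b$ along a sequence $\eta\to0$. By Fatou's lemma, under $b$ we have $\Pr(X_1-X_2>-\zeta)\le\frac12+\zeta/v_0+F(v_0)$. Letting $\zeta\downarrow0$ and then $v_0\downarrow\underline v$ shows that ties have probability zero. In particular, the law of $b$ has no atoms. Hence the perturbed winning probability at $x_\eta$ converges to $p(x)$ whenever $x_\eta\to x$. Optimality passes to the limit, so $b$ is an equilibrium.

\paragraph{Divergence} Suppose that $m\mathbb Eb\le C$ along a sequence of symmetric equilibria with $m\to\infty$. Along a subsequence, $X_2-X_1$ converges in law to a difference $Z$ of two i.i.d.\ variables. Let $\Phi$ be the cdf of $Z$, and let $\phi\ge0$ be its characteristic function. A single bid tends to zero in probability, so $p(x_m)\to\Phi(x)$ whenever $x_m\to x$ and $\Phi$ is continuous at $x$. As above, (\ref{shift}) implies $\Pr(Z=0)=0$.

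For each $v_0<\overline v$, there are types above $v_0$ with optimal bids tending to zero, because $\mathbb Eb\to0$. They do not gain by bidding $x>0$ instead. Taking limits and letting $v_0\uparrow\overline v$ gives $\Phi(x)-\frac12\le x/\overline v$, so
\[
\Pr(|Z|\le x)\le2x/\overline v\quad\text{for all }x>0 .
\]
The centered normal density $n_s$ with variance $s^2$ is a mixture of centered uniform densities. Therefore
\[
\frac1{2\pi}\int\phi(\omega)e^{-s^2\omega^2/2}\dd\omega=\mathbb En_s(Z)\le\frac1{\overline v}.
\]
Letting $s\to0$ shows that $\phi$ is integrable, with $\frac1{2\pi}\int\phi\le1/\overline v$. Thus $Z$ has the continuous density $\frac1{2\pi}\int\phi(\omega)\cos(\omega x)\dd\omega$, which is strictly below $1/\overline v$ for $x\ne0$. It follows that $p\to\Phi$ uniformly and that $\overline v[\Phi(x)-\Phi(0)]<x$ for every $x>0$.

Every optimal bid satisfies $x\le\overline v[p(x)-p(0)]$. So the supremum $\bar x_m$ of the optimal bids tends to zero. But then
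\[
\operatorname{Var}(X_2-X_1)\le2m\,\mathbb Eb^2\le2C\bar x_m\to0,
\]
which forces $Z=0$ almost surely. This contradicts $\Pr(Z=0)=0$.

\end{document}
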